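\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setup}[thm]{Setting}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Tangent bundles and variation of the Albanese map]
{Pseudo-effective tangent bundles\\ and variation of the Albanese map}
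\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective manifold with pseudo-effective tangent bundle is known to admit a
smooth rationally connected fibration onto an \'etale quotient of an abelian
variety. In this paper, we show that this fibration need not be locally trivial,
or even isotrivial. More precisely, every abelian variety is the Albanese variety
of a projective manifold with pseudo-effective tangent bundle whose Albanese
fibers are pairwise non-isomorphic rational fourfolds.

We also construct threefolds whose tangent bundle is almost nef but not
pseudo-effective. They show that, for almost nef tangent bundles, isotriviality
already fails in dimension three, which is the smallest possible dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Overview and results}

\subsection{The main results}

Positivity of the tangent bundle strongly constrains the Albanese map.
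Demailly--Peternell--Schneider \cite{DPS94} proved that a compact K\"ahler
manifold with nef tangent bundle has a finite \'etale cover whose Albanese map is
smooth with Fano fibers. For projective manifolds, Cao \cite{Cao19} showed that
the Albanese map is locally trivial, even when only the anti-canonical bundle is
nef. Local triviality also holds when the tangent bundle is generated by global
sections at a general point, since the automorphism group then acts transitively
on the Albanese variety.

Pseudo-effectivity of the tangent bundle (see Definition~\ref{def-pos}) is a
common generalization of nefness and generic global generation, and almost
nefness is a further weakening. The basic structure theorem for these classes is
the following.

\begin{thm}[{\cite{HIM22,Iwa22}}]\label{thm-known}
Let $X$ be a projective manifold whose tangent bundle is pseudo-effective or,
more generally, almost nef. Then, there is a smooth morphism $f\colon X\to Y$
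with rationally connected fibers onto a finite \'etale quotient $Y$ of an abelian
variety. If $T_X$ carries a positively curved singular Hermitian metric, then $f$
is locally trivial.
\end{thm}

Versions of this theorem have since been obtained for klt varieties \cite{IMZ23}
and in the K\"ahler setting \cite{MQ25,MZ26}. Its last assertion requires an
assumption stronger than pseudo-effectivity, which leaves the following problem.

\begin{prob}\label{prob-main}
Let $X$ be a projective manifold with pseudo-effective $($resp.\ almost nef$)$
tangent bundle. Is the fibration $f\colon X\to Y$ of Theorem~\ref{thm-known}
locally trivial? Is it at least isotrivial, that is, are its general fibers
isomorphic to one another?
\end{prob}

Ruled surfaces over elliptic curves show that the tangent sequence of $f$ need not
split when $T_X$ is pseudo-effective \cite{HIM22}. Those fibrations are
nevertheless locally trivial, and we are not aware of an earlier answer to either
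question. Our main result answers both negatively, over an arbitrary abelian
variety.

\begin{thm}\label{thm-main}
Let $A$ be an abelian variety. Then, there exist a projective manifold $X$ of
dimension $\dim A+4$ and a smooth morphism $f\colon X\to A$ with the following
properties:
\begin{itemize}
\item[$(1)$] there is a generically surjective morphism from a nef vector bundle
to $T_X$; in particular, $T_X$ is pseudo-effective and almost nef;
\item[$(2)$] every fiber of $f$ is rational, so that $f$ is the Albanese map of $X$;
\item[$(3)$] no two distinct fibers of $f$ are isomorphic.
\end{itemize}
\end{thm}

Our second result compares the two positivity conditions. Ejiri--Fujino--Iwai
\cite{EFI24} showed, by means of extensions of line bundles, that an almost nef
vector bundle need not be pseudo-effective. For tangent bundles, the two
conditions lead to the same structure theorem. We prove that they are
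nevertheless different.

\begin{thm}\label{thm-an}
Let $C$ be a smooth projective curve of genus at most one. Then, there exist a
smooth projective threefold $X$ and a smooth morphism $f\colon X\to C$ with
rational fibers satisfying the following properties:
\begin{itemize}
\item[$(1)$] $T_X$ is almost nef;
\item[$(2)$] $T_X$ is not pseudo-effective;
\item[$(3)$] $f$ is not isotrivial.
\end{itemize}
If $C=\PP^1$, then $X$ is rational.
\end{thm}

\subsection{Applications of the main results}

The first application records the dimensions in which Problem~\ref{prob-main} is
now decided.

\begin{cor}\label{cor-dim}
\begin{itemize}
\item[$(1)$] For pseudo-effective tangent bundles, both questions of
Problem~\ref{prob-main} have a negative answer in every dimension $n\geq5$.
\item[$(2)$] For almost nef tangent bundles, both questions have a negative answer
in every dimension $n\geq 3$, and an affirmative answer in dimension $n\leq2$.
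\end{itemize}
\end{cor}

We do not determine whether the bound $n\geq 5$ in (1) is optimal; dimensions
three and four remain undecided. The second application shows that the two
mechanisms behind the known local triviality theorems, namely vector fields and
splittings, can be entirely absent.

\begin{cor}\label{cor-split}
Let $f\colon X\to A$ be as in Theorem~\ref{thm-main} with $\dim A>0$, and let
$B\subset A$ be a nonempty analytic open subset. Then, every holomorphic vector
field on $f^{-1}(B)$ is tangent to the fibers of $f$. In particular, the tangent
sequence of $f$ does not split over $B$.
\end{cor}

\subsection{Strategy of the proofs}

We begin with Theorem~\ref{thm-main}. An extension of nef vector bundles is nef,
whatever the extension class is. This is the principle behind the ruled surface
associated with the non-split self-extension of the trivial bundle on an elliptic
curve (see \cite{DPS94}). We apply it to a family whose Kodaira--Spencer class
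comes from the first cohomology group of a nef bundle of vertical vector fields.
The proof has two parts.
\begin{itemize}
\item[(A)] In Section~\ref{sec-affine}, we consider an affine bundle modeled on a
nef vector bundle $N$. We show that its projective completion has
pseudo-effective tangent bundle when $N$ has enough infinitesimal symmetries.
No condition is imposed on the class of the affine bundle in $H^1(N)$.
\item[(B)] In Section~\ref{sec-var}, we use a globally generated toric vector
bundle on $\PP^2$ with large first cohomology group. We prove that the completed
affine bundle determines its class up to scalars and $\PGL_3$, and we let this
class vary over $A$.
\end{itemize}

Theorem~\ref{thm-an} is proved in Section~\ref{sec-an}. The fibers are blow-ups of
$\PP^2$ at collinear points. These are equivariant compactifications of $\CC^2$
that have moduli, as observed by Hassett--Tschinkel \cite{HT99}. Almost nefness is
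then immediate. To rule out pseudo-effectivity, we restrict symmetric tensors to
the line. Five fixed points and one moving point impose incompatible divisibility
conditions on the restriction.

\section{Preliminaries and technical results}

\subsection{Notation and conventions}

All varieties are defined over $\CC$. For a vector bundle $V$, we write $\PP(V)$
for the bundle of \emph{lines} in $V$.

We use the following standard facts on vector bundles over projective varieties
(see \cite[Chapter~6]{Laz04}). Pullbacks, quotients, extensions, tensor products,
and symmetric powers of nef bundles are nef. The tensor product of a nef bundle
and an ample line bundle is ample, and all high symmetric powers of an ample
bundle are globally generated. On a smooth curve, the target of a generically
surjective morphism from a nef bundle is nef.

\subsection{Positivity of vector bundles}

\begin{defi}\label{def-pos}
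Let $E$ be a vector bundle on a projective manifold $X$, and let $H$ be an ample
line bundle.

(1) The bundle $E$ is \emph{pseudo-effective} if, for every integer $a>0$, there
is an integer $b>0$ such that $\Sym^{ab}E\otimes H^{b}$ is generated by global
sections at a general point of $X$.

(2) The bundle $E$ is \emph{almost nef} \cite{DPS01} if it is nef on every curve
that is not contained in a certain countable union of proper subvarieties of $X$.
\end{defi}

Condition (1) does not depend on $H$, and it is the notion of pseudo-effectivity
used in \cite{HIM22}. It is stronger than the pseudo-effectivity of the
tautological line bundle.

\begin{lemm}\label{lem-nef}
Let $G\to E$ be a generically surjective morphism of vector bundles on a
projective manifold. If $G$ is nef, then $E$ is pseudo-effective and almost nef.
\end{lemm}

\begin{proof}
For $a>0$, the bundle $\Sym^aG\otimes H$ is ample. Hence
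$\Sym^b(\Sym^aG\otimes H)$ is globally generated for $b\gg0$, and it maps
generically onto $\Sym^{ab}E\otimes H^b$. Moreover, $E$ is nef on every curve
meeting the open set where $G\to E$ is surjective.
\end{proof}

\subsection{Atiyah bundles}

Let $V$ be a vector bundle on a manifold $Z$. The \emph{Atiyah bundle} $\At(V)$
\cite{Ati57} is the sheaf of $\CC$-linear maps $D\colon V\to V$ for which there is
a vector field $\sigma(D)$ satisfying
\[
D(hv)=hD(v)+\sigma(D)(h)\,v \qquad (h\in\OO_Z,\ v\in V).
\]
It is an $\OO_Z$-module under left multiplication, and we have an exact sequence
\begin{equation}\label{eq-atiyah}
0\longrightarrow\End(V)\longrightarrow\At(V)\xrightarrow{\ \sigma\ }T_Z
\longrightarrow0.
\end{equation}

In a local frame, write $D=\xi+u$, where $\xi=\sigma(D)$ and $u$ is a matrix of
functions. The vector field $(z,v)\mapsto(\xi(z),-u(z)v)$ on the total space of
$V$ is independent of the frame and invariant under scalar multiplication. It
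therefore descends to $\PP(V)$. Writing $p\colon\PP(V)\to Z$ for the projection,
we obtain a morphism
\begin{equation}\label{eq-rho}
\rho\colon p^*\At(V)\longrightarrow T_{\PP(V)}
\quad\text{with}\quad dp\circ\rho=p^*\sigma .
\end{equation}
At a line $l\subset V_z$, the morphism $\rho$ sends $u\in\End(V_z)$ to the
vertical vector $-(u|_l \bmod l)\in\Hom(l,V_z/l)$.

\subsection{Symmetric tensors on the blow-up of a point}

The next lemma is used in Section~\ref{sec-an}. Related computations on blow-ups of
rational surfaces appear in \cite{HIM22}. Here and below, all products of vector
fields are taken in the symmetric algebra.

\begin{lemm}\label{lem-blow}
Let $j,r\geq0$ be integers, and consider a symmetric tensor
\[
w=y^r\sum_{k=0}^{j}b_k(x)\,\p_x^{\,j-k}(y\p_y)^k
\]
near the origin of $\CC^2$, where the $b_k$ are holomorphic. If $w$ lifts to a
holomorphic tensor on the blow-up of the origin, then
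$\ord_0b_0\geq (j-r)/2$.
\end{lemm}

\begin{proof}
We have $x^{\alpha}\p_x^{\,j-k}=x^{-\nu}(x\p_x)^{j-k}$ with $\nu=j-k-\alpha$.
Expanding the $b_k$ in power series and collecting the terms with the same $\nu$,
we obtain
\[
w=y^r\sum_{\nu\leq j}x^{-\nu}R_\nu(x\p_x,\,y\p_y),
\]
where $R_\nu(S,T)$ is a binary form of degree $j$. Since $\alpha\geq0$, the form
$R_\nu$ is divisible by $S^{\max(\nu,0)}$.

In the chart $x=e$, $y=eu$ of the blow-up, we have $y\p_y=u\p_u$ and
$x\p_x+y\p_y=e\p_e$. Write $R_\nu=\sum_ic_{\nu,i}(S+T)^iT^{j-i}$. The coefficient
of $\p_e^{\,i}\p_u^{\,j-i}$ in $w$ is
\[
u^{r+j-i}\sum_\nu c_{\nu,i}\,e^{r-\nu+i}.
\]
This function is holomorphic, and hence $c_{\nu,i}=0$ for $i<\nu-r$. Thus $R_\nu$
is also divisible by $(S+T)^{\max(\nu-r,0)}$. It follows that $2\nu-r\leq j$
whenever $R_\nu\neq0$.

If $b_0\neq0$, then $R_\nu\neq0$ for $\nu=j-\ord_0b_0$, because its coefficient of
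$S^j$ is the leading coefficient of $b_0$. This gives the desired inequality.
\end{proof}

\section{Positivity of completed affine bundles}\label{sec-affine}

This section carries out Part~(A). For an exact sequence
\begin{equation}\label{eq-ext}
0\longrightarrow N\longrightarrow V\longrightarrow\OO_Z\longrightarrow0
\end{equation}
of vector bundles, the complement $\PP(V)\setminus\PP(N)$ is an affine bundle
modeled on $N$.

\begin{prop}\label{prop-affine}
Let $Z$ be a projective manifold, and let $N$ and $B$ be nef vector bundles on
$Z$ with $N\neq0$. Assume that there is a morphism $\beta\colon B\to\At(N)$ such
that $\sigma\circ\beta\colon B\to T_Z$ is generically surjective. Then, for every
extension \eqref{eq-ext}, there exist a nef vector bundle $G$ on $Z$ and a
generically surjective morphism $p^*G\to T_{\PP(V)}$.
\end{prop}

\begin{proof}
Let $\mathcal A\subset\At(V)$ be the $\OO_Z$-submodule of the operators $D$ such
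that $D(N)\subset N$ and the operator induced on $V/N=\OO_Z$ is the derivation
$\sigma(D)$. Restriction to $N$ defines a morphism $\mathcal A\to\At(N)$. It is
surjective, since \eqref{eq-ext} splits locally. Its kernel consists of the
$\OO_Z$-linear endomorphisms of $V$ that vanish on $N$ and take values in $N$.
Hence, we have an exact sequence
\[
0\longrightarrow \Hom(V/N,N)=N\longrightarrow\mathcal A\longrightarrow\At(N)
\longrightarrow0 .
\]
Define $G:=\mathcal A\times_{\At(N)}B$ to be its pullback by $\beta$. Then $G$ is an
extension of $B$ by $N$, and thus it is nef. Composing
$G\to\mathcal A\subset\At(V)$ with \eqref{eq-rho}, we obtain a morphism
\[
\gamma\colon p^*G\longrightarrow T_{\PP(V)} .
\]

Let $z\in Z$ be a point at which $\sigma\circ\beta$ is surjective, and let
$l\subset V_z$ be a line not contained in $N_z$. We claim that $\gamma$ is
surjective at $l$. Since $V_z=l\oplus N_z$, the natural map
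\[
\Hom(V_z/N_z,N_z)\longrightarrow\Hom(l,V_z/l)
\]
is an isomorphism. Therefore, the subspace $N_z\subset G_z$ maps onto the vertical
tangent space at $l$. On the other hand, $dp\circ\gamma$ is the composition
$G_z\to B_z\to T_{Z,z}$, which is surjective. This proves the claim, and hence the
proposition.
\end{proof}

\section{Variation of the fibers}\label{sec-var}

This section carries out Part~(B) and proves Theorem~\ref{thm-main}.

\subsection{A family of rational fourfolds}

\begin{setup}\label{set-M}
Fix an integer $d\geq3$, and let $W\subset H^0(\PP^2,\OO(d))$ be the span of
$x_0^d,x_1^d,x_2^d$. These forms have no common zero, so the exact sequence
\begin{equation}\label{eq-M}
0\longrightarrow\OO(-d)\longrightarrow W^*\otimes\OO\longrightarrow M
\longrightarrow0
\end{equation}
defines a globally generated vector bundle $M$ of rank two and degree $d$ on
$\PP^2$. The subspace $W$ is invariant under the diagonal torus
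$\mathbb T=(\CC^*)^3$, and hence $M$ is $\mathbb T$-equivariant. The cohomology
sequence of \eqref{eq-M} gives
\[
H^0(\PP^2,M)=W^*\quad\text{and}\quad
R:=H^1(\PP^2,M)\cong H^2(\PP^2,\OO(-d)).
\]
In particular, we have $\dim R=\binom{d-1}{2}$. Through the second isomorphism,
the group $\PGL_3$ acts on $\PP(R)$.

For $e\in R$, let $0\to M\to V_e\to\OO\to0$ be the corresponding extension, and set
$F_e:=\PP(V_e)$. This is a smooth rational fourfold.
\end{setup}

\begin{prop}\label{prop-iso}
Let $e,e'\in R$ be nonzero. If $F_e\cong F_{e'}$, then $[e]$ and $[e']$ lie in the
same $\PGL_3$-orbit of $\PP(R)$.
\end{prop}

\begin{proof}
We first recover the projection to $\PP^2$ and then the extension class.

\setcounter{step}{0}
\begin{step}[The projection]
On the line $\Lambda=\{x_0=0\}$, the sequence \eqref{eq-M} gives
$M|_\Lambda\cong\OO\oplus\OO(d)$. The subbundle
$\OO(d)\subset M|_\Lambda\subset V_e|_\Lambda$ defines a curve
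$\Gamma\subset F_e$ mapping isomorphically onto $\Lambda$. The restriction of
$T_{F_e/\PP^2}$ to $\Gamma$ is $\Hom(\OO(d),V_e|_\Lambda/\OO(d))$, which has degree
$-2d$. Hence, we obtain
\[
K_{F_e}\cdot\Gamma=2d-3>0 .
\]
The closed cone of curves of $F_e$ is two-dimensional. One of its extremal rays is
spanned by a line in a fiber of $F_e\to\PP^2$ and is $K_{F_e}$-negative. By the
above inequality, the other ray is $K_{F_e}$-positive. The same holds for $F_{e'}$.

Thus, an isomorphism $F_e\cong F_{e'}$ identifies the curves contracted by the two
projections, and it covers an automorphism $g$ of $\PP^2$. It follows that
$V_e\cong g^*V_{e'}\otimes\OO(k)$ for some integer $k$. Comparing degrees, we see
that $k=0$.
\end{step}

\begin{step}[The extension class]
Since $e\neq0$, the connecting map $H^0(\PP^2,\OO)\to H^1(\PP^2,M)$ is injective.
Hence $H^0(\PP^2,V_e)=H^0(\PP^2,M)$, and $M$ is precisely the subsheaf of $V_e$
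generated by global sections. The same holds for $V_{e'}$. Therefore, the
isomorphism $V_e\cong g^*V_{e'}$ restricts to an isomorphism
$\psi\colon M\to g^*M$ and induces a nonzero scalar on the quotients. In
particular, $\psi$ maps $e$ to a nonzero multiple of $g^*e'$.

The surjection in \eqref{eq-M} is the evaluation map of global sections. Thus
$\psi$ extends to an isomorphism between \eqref{eq-M} and its pullback by $g$. The
induced isomorphism $\OO(-d)\cong g^*\OO(-d)$ is unique up to a scalar. By the
naturality of the isomorphism $R\cong H^2(\PP^2,\OO(-d))$, we conclude that
$[e]=g^*[e']$ in $\PP(R)$.\qedhere
\end{step}
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Set $q:=\dim A$, and fix a very ample line bundle $L$ on $A$. In
Setting~\ref{set-M}, choose $d$ so large that $h:=\dim R>2q+9$.

\setcounter{step}{0}
\begin{step}[Choice of the extension class]
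An element $\varepsilon\in H^0(A,L)\otimes R$ has a value
$\varepsilon(a)\in L_a\otimes R$ at each $a\in A$. We claim that a general
$\varepsilon$ satisfies the following conditions:
\begin{itemize}
\item[(a)] $\varepsilon(a)\neq0$ for every $a\in A$;
\item[(b)] for $a\neq a'$, the points $[\varepsilon(a)]$ and $[\varepsilon(a')]$ lie
in different $\PGL_3$-orbits of $\PP(R)$.
\end{itemize}
For fixed $a$, the condition $\varepsilon(a)=0$ has codimension $h>q$, which gives
(a). For fixed $a\neq a'$, the map
$\varepsilon\mapsto(\varepsilon(a),\varepsilon(a'))$ is surjective because $L$ is
very ample. Hence, for fixed $g\in\PGL_3$, the set of $\varepsilon$ such that both
values are nonzero and $[\varepsilon(a')]=g[\varepsilon(a)]$ has codimension $h-1$.
The triples $(a,a',g)$ form a variety of dimension at most $2q+8<h-1$, which gives
(b).
\end{step}

\begin{step}[Construction of $X$]
Set $Z:=A\times\PP^2$ and $N:=\pr_1^*L\otimes\pr_2^*M$. By the K\"unneth formula,
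we may regard $\varepsilon$ as an element of $H^1(Z,N)$. Let
$0\to N\to V\to\OO_Z\to0$ be the corresponding extension, and define
\[
f\colon X:=\PP(V)\longrightarrow Z\longrightarrow A .
\]
The morphism $f$ is smooth. After a trivialization of $L_a$, its fiber over $a$ is
$F_{\varepsilon(a)}$. The fibers are rational, so every morphism from $X$ to an
abelian variety factors through $f$. This proves (2). Property (3) follows from
(a), (b), and Proposition~\ref{prop-iso}.
\end{step}

\begin{step}[Positivity of the tangent bundle]
We verify the assumptions of Proposition~\ref{prop-affine}. The bundle $N$ is
globally generated, and hence nef. Let $\mathfrak t$ be the Lie algebra of
$\mathbb T$, and set
\[
B:=\pr_1^*\At(L)\oplus(\mathfrak t\otimes\OO_Z).
\]
By \eqref{eq-atiyah}, the bundle $\At(L)$ is an extension of the trivial bundle
$T_A$ by $\OO_A$. Thus $B$ is nef.

An operator $D\in\At(L)$ acts on $N$ through the first factor, and the symbol of
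the resulting operator is $(\sigma(D),0)$. Differentiating the $\mathbb T$-action
on $M$, we obtain a linear map $\mathfrak t\to H^0(\PP^2,\At(M))$, and these
operators act on $N$ through the second factor. Extending $\OO_Z$-linearly, we
obtain a morphism $\beta\colon B\to\At(N)$. The composition $\sigma\circ\beta$ is
surjective over $A\times\{x_0x_1x_2\neq0\}$, since the second factor is a
$\mathbb T$-orbit.

Property (1) now follows from Proposition~\ref{prop-affine} and
Lemma~\ref{lem-nef}.\qedhere
\end{step}
\end{proof}

\section{Almost nef tangent bundles}\label{sec-an}

This section is devoted to the proof of Theorem~\ref{thm-an}.

\subsection{The construction}

\begin{setup}\label{set-an}
Let $C$ be a smooth projective curve of genus at most one. Fix a line
$\ell\subset\PP^2$, five distinct points $p_1,\dots,p_5\in\ell$, and a nonconstant
morphism $\lambda\colon C\to\ell$. Let $S$ be the blow-up of $\PP^2$ at
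$p_1,\dots,p_5$. We identify $\ell$ with its strict transform in $S$. Let $X$ be the
blow-up of $S\times C$ along the graph of $\lambda\colon C\to\ell\subset S$, with the
natural morphisms
\[
f\colon X\to C\quad\text{and}\quad\pi\colon X\to\PP^2 .
\]
Since the center is a section of $S\times C\to C$, the morphism $f$ is smooth. Its
fiber over $t$ is the blow-up of $S$ at $\lambda(t)$.

The automorphisms of $\PP^2$ fixing $\ell$ pointwise form the group
$\CC^2\rtimes\CC^*$ of translations and homotheties of $\PP^2\setminus\ell$. This
group acts on $S$ and fixes $\ell\subset S$ pointwise. Therefore, it acts on $X$
over $C$.
\end{setup}

\begin{prop}\label{prop-an}
In Setting~\ref{set-an}, the bundle $T_X$ is almost nef and $f$ is not isotrivial.
\end{prop}

\begin{proof}
The translations give a morphism $\OO_X^{\oplus2}\to T_{X/C}$ that is an isomorphism
over the open set $(\PP^2\setminus\ell)\times C$. Hence $T_{X/C}$ is nef on every
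curve meeting this set. Since $T_C$ is nef, the exact sequence
$0\to T_{X/C}\to T_X\to f^*T_C\to0$ shows that the same is true of $T_X$.

Suppose that $\lambda(t)\notin\{p_1,\dots,p_5\}$. A curve of negative
self-intersection on $f^{-1}(t)$ is invariant under the translations. It is
therefore either the strict transform of $\ell$, which has self-intersection $-5$,
or one of the six exceptional curves. Thus the surface $f^{-1}(t)$ determines the
subset $\{p_1,\dots,p_5,\lambda(t)\}$ of $\ell$ up to automorphisms of $\ell$. The
cross-ratio of $p_1,p_2,p_3,\lambda(t)$ is nonconstant in $t$, so each isomorphism
class occurs for only finitely many $t$.
\end{proof}

\subsection{Failure of pseudo-effectivity}

The following estimate is the core of the proof.

\begin{prop}\label{prop-bound}
In Setting~\ref{set-an}, let $t_0\in C$ be a point at which $\lambda$ is unramified
and such that $p_6:=\lambda(t_0)\notin\{p_1,\dots,p_5\}$. Set $F:=f^{-1}(t_0)$.
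Suppose that there is a section
\[
s\in H^0\bigl(F,(\Sym^mT_X\otimes\pi^*\OO(n))|_F\bigr)
\]
whose image under $\Sym^m(df)$ is nonzero. Then $m\leq8n$.
\end{prop}

\begin{proof}
Suppose, to the contrary, that $m>8n$. Choose homogeneous coordinates such that
$\ell=\{z_2=0\}$ and $z_0\neq0$ at $p_1,\dots,p_6$. Set $x:=z_1/z_0$ and
$y:=z_2/z_0$, and trivialize $\OO(n)$ by $z_0^n$. Let $t$ be a local coordinate of
$C$ at $t_0$.

\setcounter{step}{0}
\begin{step}[Restriction to the line]
The group $\CC^*$ that rescales $z_2$ acts on $X$ over $C$ and on $\OO(n)$. The map
$\Sym^m(df)$ is equivariant. Replacing $s$ by one of its weight components, we may
assume that $s$ is an eigenvector.

Over $\PP^2\setminus\{p_1,\dots,p_6\}$, we have
$T_X|_F=T_{\PP^2}\oplus\OO\,\p_t$. By the Hartogs theorem, $s$ extends to a section
of $\Sym^m(T_{\PP^2}\oplus\OO)\otimes\OO(n)$ on $\PP^2$. The coefficient of
$\p_t^m$ in $s$ is a nonzero polynomial of degree at most $n$. It is an
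eigenvector, so it has the form $y^ra_0(x)$ with $0\leq r\leq n$ and
$\deg a_0\leq n$. Since all terms of $s$ have the same weight, we can write
\begin{equation}\label{eq-s}
s=y^r\sum_{j+k\leq m}a_{j,k}(x)\,\p_t^{\,m-j-k}\,\p_x^{\,j}\,(y\p_y)^k
\end{equation}
with polynomials $a_{j,k}$. Set $a_j:=a_{j,0}$. The restriction of $s/z_2^r$ to
$\ell$ is
\[
Q:=\sum_{j=0}^ma_j(x)\,\p_t^{\,m-j}\,\p_x^{\,j}.
\]
This is a global section of $\Sym^m(T_\ell\oplus\OO_\ell)\otimes\OO_\ell(n-r)$.
Since $T_\ell$ has degree two, we obtain
\begin{equation}\label{eq-deg}
\deg a_j\leq2j+n-r .
\end{equation}
\end{step}

\begin{step}[The five fixed points]
Let $i\leq5$. Over a neighborhood of $(p_i,t_0)$ in $\PP^2\times C$, the threefold $X$
is the product of the blow-up of $p_i$ with a disc in $C$. Hence, the coefficient of
$\p_t^{\,m-j}$ in \eqref{eq-s} lifts holomorphically to the blow-up of $p_i$. By
Lemma~\ref{lem-blow}, we have $\ord_{p_i}a_j\geq(j-r)/2$. If $a_j\neq0$, then
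\eqref{eq-deg} yields
\[
\frac{5(j-r)}{2}\leq2j+n-r,\quad\text{that is,}\quad j\leq2n+3r\leq5n .
\]
Consequently, $Q$ is divisible by $\p_t^{\,m-5n}$.
\end{step}

\begin{step}[The moving point]
Let $\mu$ be the vanishing order of $Q$ at $p_6$. Then
$\mu\leq\ord_{p_6}a_0\leq n$. Let $Q_\mu$ be the value at $p_6$ of
$(x-x(p_6))^{-\mu}Q$. This is a nonzero binary form of degree $m$ in $\p_t$ and
$\p_x$. By Step~2, it is divisible by $\p_t^{\,m-5n}$.

Near $(p_6,t_0)$, we use the coordinates $(x-x(\lambda(t)),y,t)$. In these
coordinates, $X$ is again the product of the blow-up of a point with a disc. Along
$F$, the corresponding coordinate vector fields are $\p_x$, $\p_y$, and
\[
\delta:=\p_t+\kappa\,\p_x,\quad\text{where }\kappa:=(x\circ\lambda)'(t_0)\neq0 .
\]
Substituting $\p_t=\delta-\kappa\p_x$ preserves the shape of \eqref{eq-s}. Thus, if
we write $Q=\sum_j\tilde a_j(x)\,\delta^{m-j}\p_x^{\,j}$, Lemma~\ref{lem-blow} gives
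$\ord_{p_6}\tilde a_j\geq(j-r)/2$. The index $j$ can therefore contribute to $Q_\mu$
only if $j\leq2\mu+r\leq3n$. Hence $Q_\mu$ is divisible by $\delta^{m-3n}$.

The linear forms $\p_t$ and $\delta$ are not proportional. It follows that
$(m-5n)+(m-3n)\leq m$, which contradicts $m>8n$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-an}]
Let $f\colon X\to C$ be as in Setting~\ref{set-an}. The fibers of $f$ are rational,
and $X$ is birational to $\PP^2\times C$. By Proposition~\ref{prop-an}, it remains to
prove (2).

Let $H$ be an ample line bundle on $X$, and let $H_C$ be an ample line bundle on $C$.
The line bundle $P:=\pi^*\OO(1)\otimes f^*H_C$ is big. Hence, there exist an integer
$c>0$ and a nonzero section $\tau$ of $P^c\otimes H^{-1}$.

Suppose that $T_X$ is pseudo-effective, and take $a>8c$. For some $b>0$, the bundle
$\Sym^{ab}T_X\otimes H^b$ is generated by global sections at a general point. It
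therefore has a section $s$ with nonzero image under $\Sym^{ab}(df)$. For a general
$t_0\in C$, the restriction of $\tau^bs$ to $f^{-1}(t_0)$ satisfies the assumptions
of Proposition~\ref{prop-bound} with $m=ab$ and $n=bc$. We obtain $ab\leq8bc$,
contrary to the choice of $a$.
\end{proof}

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor-dim}]
The base of the fibration in Theorem~\ref{thm-known} contains no rational curves.
Thus its fibers are exactly the equivalence classes for chains of rational curves,
and the fibration is unique. In particular, it coincides with the fibration of
Theorem~\ref{thm-main}, and with that of Theorem~\ref{thm-an} when $C$ is elliptic.

Assertion (1) follows by applying Theorem~\ref{thm-main} to an abelian variety of
dimension $n-4$. For (2), take $f\colon X\to C$ as in Theorem~\ref{thm-an} with $C$
elliptic, and let $A$ be an abelian variety of dimension $n-3$. The tangent bundle of
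$X\times A$ is almost nef, and $X\times A\to C\times A$ is not isotrivial. If
$n\leq2$, then the fibration of Theorem~\ref{thm-known} is an isomorphism, a constant
map, or a smooth $\PP^1$-fibration. In each case, it is locally trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-split}]
The fibers of $f$ are compact and connected. Hence, a holomorphic vector field $v$ on
$f^{-1}(B)$ projects to a holomorphic vector field $\bar v$ on $B$. If
$\bar v(a)\neq0$ for some $a\in B$, then the flow of $v$ for a small nonzero time maps
$f^{-1}(a)$ isomorphically onto a different fiber. This contradicts
Theorem~\ref{thm-main}~(3), and thus $\bar v=0$. A splitting of the tangent sequence
over $B$ would lift a nonzero constant vector field of $A$, so no such splitting
exists.
\end{proof}

\begin{thebibliography}{HIM22}

\bibitem[Ati57]{Ati57}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles},
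Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[Cao19]{Cao19}
J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{52} (2019), 1137--1154.

\bibitem[DPS94]{DPS94}
J.-P. Demailly, T.~Peternell, and M.~Schneider, \emph{Compact complex manifolds with
numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[DPS01]{DPS01}
J.-P. Demailly, T.~Peternell, and M.~Schneider, \emph{Pseudo-effective line bundles on
compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001), 689--741.

\bibitem[EFI24]{EFI24}
S.~Ejiri, O.~Fujino, and M.~Iwai, \emph{Positivity of extensions of vector bundles},
Math. Z. \textbf{306} (2024).

\bibitem[HIM22]{HIM22}
G.~Hosono, M.~Iwai, and S.~Matsumura, \emph{On projective manifolds with
pseudo-effective tangent bundle}, J. Inst. Math. Jussieu \textbf{21} (2022), 1801--1830.

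\bibitem[HT99]{HT99}
B.~Hassett and Y.~Tschinkel, \emph{Geometry of equivariant compactifications of
$\mathbb G_a^n$}, Internat. Math. Res. Notices (1999), no.~22, 1211--1230.

\bibitem[IMZ23]{IMZ23}
M.~Iwai, S.~Matsumura, and G.~Zhong, \emph{Positivity of tangent sheaves of projective
klt varieties}, preprint, 2023.

\bibitem[Iwa22]{Iwa22}
M.~Iwai, \emph{Almost nef regular foliations and Fujita's decomposition of reflexive
sheaves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{23} (2022).

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MQ25]{MQ25}
S.~Matsumura and C.~Qing, \emph{On compact K\"ahler manifolds with pseudo-effective
tangent bundle}, preprint, 2025.

\bibitem[MZ26]{MZ26}
S.~Matsumura and G.~Zhong, \emph{A note on compact K\"ahler varieties with
pseudo-effective tangent sheaf}, arXiv:2609.07069.

\end{thebibliography}

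\end{document}
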